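# Hidden $E_7$ Symmetry of Charged Kerr-AdS Black Holes and the Phase Diagram of Large-$N$ Gauge Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $\mathcal N=4$ super Yang-Mills theory on $S^3$ with all five chemical potentials, both at zero coupling and through the general charged Kerr-AdS black hole. We show that the free energy of this black hole marks a degeneration of an elliptic curve of type $E_7$, with no assumption of supersymmetry or extremality. The seven masses of the curve are the inverse AdS radius, the five potentials and $2\pi iT$, and the equation of state is invariant under the Weyl group $W(E_7)$. A subgroup $W(D_5)$, which exchanges angular velocities with R-charge potentials, acts on the real phase diagram. It also preserves the deconfinement surface of the free theory. We prove that this surface lies below the Hawking-Page surface everywhere, so that the zero-temperature gap of gravity lies inside that of the gauge theory.

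## 1 Introduction and summary

Large-$N$ $\mathcal N=4$ super Yang-Mills theory on $S^3$ deconfines at both ends of its coupling range. At zero coupling the transition is that of a unitary matrix model [1], and at strong coupling it is the Hawking-Page transition [2]. The two phase diagrams remain similar when R-charge potentials are added [3,4].

Murata, Nishioka, Tanahashi and Yumisaki [5] turned on three R-charge potentials $\mu_i$ and two angular velocities $\Omega_\alpha$ (see also [6]). They found a gap, that is, a range of potentials below the unitarity bound in which the theory is deconfined down to $T=0$. The general black hole was then unknown, so they compared the two theories numerically on slices with equal rotations or with no charge. There they observed a qualitative agreement, with the Hawking-Page temperature always the higher one. They also predicted a gap for equal charges and unequal rotations.

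Wu later constructed the general black hole [7], and its Euclidean action has recently been evaluated directly [8]. Its thermodynamic quantities are long expressions in six parameters and a root of a cubic. Simple formulae in terms of the potentials are known in special cases [4,9] and on the supersymmetric locus [10]. The known symmetries permute the charges, exchange the two rotations, or exchange time with an azimuthal angle [7,11]. In the free theory an $SO(10)$ structure that mixes spins with R-charges was noticed in [12]. We know of no counterpart of it in black hole thermodynamics.

In this paper we find this counterpart and show that it extends to $E_7$. We set the AdS radius to one and write

$$
x=(x_1,\dots,x_5)=(\mu_1,\mu_2,\mu_3,\Omega_1,\Omega_2),\quad p=\prod_j x_j,\quad \xi_\alpha=1-\Omega_\alpha^2,\quad \tau=2\pi T .
$$

The physical potentials obey the unitarity bound $|x_j|<1$.

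In section 2 we write the transition surface of the free theory in a form invariant under $W(D_5)$. This group consists of the permutations and the even sign changes of the $x_j$.

Section 3 treats gravity and contains three results.

1. The black hole free energy $F$ is a critical value of an explicit function of one variable, and $\xi_1\xi_2F$ is $W(D_5)$ invariant at every temperature (section 3.2).
2. After a polynomial shift, $\xi_1\xi_2F$ is a root of a polynomial of degree nine with $W(E_7)$-invariant coefficients (section 3.3). This is our main result.
3. Wherever the free theory is confined, thermal AdS dominates all these black holes (section 3.4).

We also settle the prediction of [5] and find the first correction to the ratio $3/4$ of the free energies. Section 4 discusses open problems, and the longer calculations are in the appendices.

## 2 Large-$N$ gauge theory

In this section we put the known results for the free theory into a symmetric form.

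### 2.1 Single-particle partition function

Let $\mathcal Z=z_B+z_F$ be the single-particle partition function. At large $N$ the free theory is confined for $\mathcal Z<1$, and the deconfinement temperature $T_H$ solves $\mathcal Z=1$ [1,5]. Adding the scalar, fermion and vector contributions in section 2.3 of [5] gives

$$
(1-\mathcal Z)\prod_{\alpha,\pm}\big(1-e^{-\beta(1\pm\Omega_\alpha)}\big)
=1-e^{-4\beta}-(e^{-\beta}-e^{-3\beta})\chi_v-e^{-3\beta/2}\chi_-+e^{-5\beta/2}\chi_+ .
\tag{2.1}
$$

Here $\chi_v=2\sum_j\cosh\beta x_j$, and $\chi_\pm$ is the sum of $e^{\beta\epsilon\cdot x/2}$ over sign vectors with $\prod_j\epsilon_j=\pm1$. These are the $SO(10)$ characters of [12].

Put $X_0=\beta/2$, $X_j=\beta x_j/2$, $\mathsf s_j=\sinh X_j$ and $\mathsf c_j=\cosh X_j$. Since $\chi_\pm=16(\prod\mathsf c_j\pm\prod\mathsf s_j)$, we obtain

$$
1-\mathcal Z=\frac{\mathsf s_0\mathsf c_0\,\mathcal F}{(\mathsf s_0^2-\mathsf s_4^2)(\mathsf s_0^2-\mathsf s_5^2)},\qquad
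\mathcal F=\mathsf s_0^2-\sum_{j=1}^5\mathsf s_j^2-2+\frac2{\mathsf s_0}\prod_{j=1}^5\mathsf s_j-\frac2{\mathsf c_0}\prod_{j=1}^5\mathsf c_j .
\tag{2.2}
$$

### 2.2 Phase structure

The transition surface is $\mathcal F=0$, so $T_H(x)$ is $W(D_5)$ invariant. A confined phase exists exactly when every mode has positive grand canonical energy, which means

$$
|x_j|<1,\qquad \epsilon\cdot x<3\quad\text{whenever}\quad\textstyle\prod_j\epsilon_j=-1 .
\tag{2.3}
$$

The second condition comes from the lowest fermions. The gap of [5] consists of the sixteen corners that it cuts off the cube.

## 3 Comparison with dual gravity

In this section we first describe the general black hole by two $3\times3$ matrices. We then derive its free energy and its symmetry, and compare it with the gauge theory.

### 3.1 General charged Kerr-AdS black hole

Wu's solution of $U(1)^3$ gauged supergravity [7] has parameters $m,a_1,a_2$ and $s_i=\sinh\delta_i$, with $a_1^2,a_2^2<1$. We take from [7] the fields, the conserved charges and the first law. Set $a_0=1$, $\phi_0=t$ and

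$$
\lambda_\alpha=a_\alpha^2,\quad q_i=2ms_i^2,\quad \Xi_{i\alpha}=1+\lambda_\alpha s_i^2,\quad y=r^2,\quad v=\lambda_1\cos^2\theta+\lambda_2\sin^2\theta .
$$

Throughout, $(\alpha,\alpha',\alpha'')$ and $(i,i',i'')$ are permutations of $(0,1,2)$ and $(1,2,3)$. Let $P(v)=\prod_\alpha(v-\lambda_\alpha)$, $P_\alpha=P'(\lambda_\alpha)$ and $\tilde P_i=(q_i-q_{i'})(q_i-q_{i''})$. The one-forms in Eq. (10) of [7] are then $2mK_i=-\sum_\alpha k_{i\alpha}(v-\lambda_\alpha)\,d\phi_\alpha/P_\alpha$, with

$$
\frac{k_{i\alpha}}{2m}=s_ia_\alpha\sqrt{\Xi_{i\alpha}\Xi_{i'\alpha'}\Xi_{i'\alpha''}\Xi_{i''\alpha'}\Xi_{i''\alpha''}}
-s_{i'}s_{i''}a_{\alpha'}a_{\alpha''}\sqrt{\Xi_{i\alpha'}\Xi_{i\alpha''}\Xi_{i'\alpha}\Xi_{i''\alpha}} .
\tag{3.1}
$$

We work with generic parameters and reach special values by continuity. Appendix A proves

$$
\sum_i\frac{k_{i\alpha}k_{i\gamma}}{\tilde P_i}=P_\alpha\delta_{\alpha\gamma},\qquad \det(k_{i\alpha})=-\mathcal V(\lambda)\mathcal V(q),
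\tag{3.2}
$$

where $\mathcal V$ is the Vandermonde determinant.

On the Killing vectors $\omega=\sum\omega_\alpha\partial_{\phi_\alpha}$ we define $\langle\omega,\tilde\omega\rangle=\sum_\alpha\omega_\alpha\tilde\omega_\alpha/P_\alpha$. This form has two positive directions and one negative direction. By (3.2), the vectors $e_\alpha=P_\alpha\partial_{\phi_\alpha}$ and $k_i=\sum_\alpha k_{i\alpha}\partial_{\phi_\alpha}$ are two orthogonal bases, with norms $P_\alpha$ and $\tilde P_i$. Hence

$$
\Lambda e_\alpha=\lambda_\alpha e_\alpha,\qquad \mathbf q\,k_i=q_ik_i
$$

define two self-adjoint operators.

Write $D=v-\Lambda$. The Killing part of the square bracket in Wu's metric, Eq. (7) of [7], is the quadratic form of

$$
(y+\Lambda)D+D\,\mathbf q\,(y+v+\mathbf q)^{-1}D=(y+v)\,D\,(y+v+\mathbf q)^{-1}(y+\Lambda+\mathbf q).
$$

With $Z=\prod_i(y+v+q_i)$ the solution therefore becomes

$$
ds^2=Z^{1/3}\Big[\frac{dy^2}{4\Delta(y)}+\frac{dv^2}{4P(v)}+\big\langle d\phi,\,D(y+v+\mathbf q)^{-1}(y+\Lambda+\mathbf q)\,d\phi\big\rangle\Big],
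\qquad
\mathcal A^i=-\frac{\langle k_i,D\,d\phi\rangle}{y+v+q_i},
\tag{3.3}
$$

and the scalars are $Z^{1/3}/(y+v+q_i)$. Wu fixes $\Delta$ through the determinant of the metric, his Eq. (12). For (3.3) that condition gives $\Delta(y)=\det(y+\Lambda+\mathbf q)$.

By a black hole we mean a real solution (3.3) with a nondegenerate outer horizon $y=y_+$, on and outside which $y+v+q_i>0$. The horizon generator $\omega$ has components $\Omega_0=1,\Omega_1,\Omega_2$, and it is the null vector of $y_++\Lambda+\mathbf q$. Thus $D\omega=(y_++v+\mathbf q)\omega$.

This relation gives the potentials $\mu_i=\mathcal A^i(\omega)$. It also shows that the square bracket in (3.3), evaluated on $\omega$, behaves as $\langle\omega,\omega\rangle(y-y_+)$, which gives the surface gravity. We find

$$
\Omega_\alpha=\langle e_\alpha,\omega\rangle,\qquad \mu_i=-\langle k_i,\omega\rangle,\qquad \tau^2=-\langle\omega,\omega\rangle\,\Delta'(y_+).
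\tag{3.4}
$$

With $N^2=\pi/2G_5$, Eqs. (13) and (20)–(22) of [7] read

$$
TS=\frac{N^2\Delta'(y_+)}{2P_0},\qquad Q_i=\frac{N^2k_{i0}}{2P_0},\qquad J_\alpha=\frac{N^2\langle e_0,\mathbf q\,e_\alpha\rangle}{2P_0(\lambda_0-\lambda_\alpha)} .
\tag{3.5}
$$

The last form is derived in Appendix A.

### 3.2 Free energy

Define

$$
\Gamma(z)=(z-1)\Big(z+1-c+\frac pz\Big)+\frac{R(z)}z,\qquad
R(z)=\sqrt{(z-1)\prod_{j=1}^5(z-x_j^2)},\qquad c=\frac{1+\tau^2+\sum_jx_j^2}{2}.
\tag{3.6}
$$

We will show that *the black holes with $|x_j|<1$ correspond to the critical points $z>1$ of $\Gamma$, and that*

$$
F=\frac{N^2\,\Gamma(z)}{2\xi_1\xi_2},\qquad S=\frac{2\pi^2N^2T\,(z-1)}{\xi_1\xi_2}.
\tag{3.7}
$$

Equations (3.3)–(3.5) are unchanged when we shift $(\Lambda,v,-y)$ by a common constant, and also when we shift $(\mathbf q,-y)$. They are further unchanged when we scale $y,v,\Lambda,\mathbf q$ by $\kappa>0$ and $k_{i\alpha}$ by $\kappa^2$. Since $\langle\omega,\omega\rangle<0$ by (3.4), we may arrange

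$$
y_+=0,\qquad\langle\omega,\Lambda\omega\rangle=0,\qquad\langle\omega,\omega\rangle=-1 .
$$

Now $\mathbf q\omega=-\Lambda\omega$, so one Lanczos basis makes both operators tridiagonal. The plane $\omega^\perp$ is positive definite. We choose an orthonormal basis $f_1,f_2$ of it with $\Lambda\omega=\sqrt z\,f_1$, and this defines $z$. In the basis $(\omega,f_1,f_2)$,

$$
\Lambda=\begin{pmatrix}0&-\sqrt z&0\\ \sqrt z&A&B\\0&B&C\end{pmatrix},\qquad
\mathbf q=\begin{pmatrix}0&\sqrt z&0\\ -\sqrt z&\tilde A&\tilde B\\0&\tilde B&\tilde C\end{pmatrix}.
\tag{3.8}
$$

Let $n(\zeta)=(\zeta-A)(\zeta-C)-B^2$, so that $P(\zeta)=\zeta n(\zeta)+z(\zeta-C)$. Computing $\langle\omega,(\zeta-\Lambda)^{-1}\omega\rangle$ in the two bases gives

$$
\sum_\alpha\frac{\Omega_\alpha^2}{P_\alpha(\zeta-\lambda_\alpha)}=-\frac{n(\zeta)}{P(\zeta)} .
$$

Hence $\Omega_\alpha^2=-n(\lambda_\alpha)$. We insert this in $P(\lambda_\alpha)=0$ and repeat the argument for $\mathbf q$. The result is

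$$
\lambda_\alpha=\frac{zC}{z-\Omega_\alpha^2},\qquad q_i=\frac{z\tilde C}{z-\mu_i^2}.
\tag{3.9}
$$

The coefficients of $P$ now give, with $d_\alpha=z-\Omega_\alpha^2$ and $\alpha=0,1,2$,

$$
\prod_\alpha d_\alpha=z^2C^2,\quad \prod_\alpha\Omega_\alpha^2=z^2B^2,\quad \sum_\alpha\frac1{d_\alpha}=\frac{A+C}{zC},\quad \sum_\alpha\Omega_\alpha^2=2z+B^2-AC .
\tag{3.10}
$$

The same relations hold for the $\mu_i$ with tilded entries. It follows that

$$
\lambda_0-\lambda_\alpha=\frac{zC\xi_\alpha}{d_0d_\alpha},\qquad P_0=\frac{\xi_1\xi_2}{z-1}.
\tag{3.11}
$$

Both quantities are positive, so $z>1$ and $C>0$.

Regularity requires $\tilde C>0$ as well. By (3.9) and (3.10), the smaller of $\lambda_1,\lambda_2$ is at most $\sqrt{z-1}$, while the largest $|q_i|$ exceeds $\sqrt{z-1}$. A negative $\tilde C$ would therefore make $v+q_i$ negative somewhere on the horizon. Appendix B fixes the sign of $B\tilde B$, and we have

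$$
z^2C\tilde C=R(z),\qquad z^2B\tilde B=-p .
\tag{3.12}
$$

From (3.4) and (3.8), $\tau^2=\Delta'(0)=(A+\tilde A)(C+\tilde C)-(B+\tilde B)^2$. Adding the last relation of (3.10) and its tilded version, we get

$$
c=2z+\tfrac12(A\tilde C+\tilde AC)+p/z^2 .
\tag{3.13}
$$

The third relation of (3.10) gives $(R/z)'=\frac12(A\tilde C+\tilde AC)$. So (3.13) is exactly the condition $\Gamma'(z)=0$.

The entropy in (3.7) follows from (3.5) and (3.11). It equals $-\partial_T$ of $N^2\Gamma/2\xi_1\xi_2$. Appendix B shows that $Q_i$ and $J_\alpha$ equal $-\partial_{\mu_i}$ and $-\partial_{\Omega_\alpha}$ of the same function. By the first law this function is $F$ up to a constant. The constant is zero, because both vanish for the Schwarzschild-AdS black hole with $r_+=1$, which has $\tau=3$ and $z=4/3$. This proves (3.7).

Conversely, take any $z>1$ and $|x_j|<1$, and define real fields by (3.3), (3.9) and (B.2), with $C,\tilde C>0$. They are analytic in $(x,z)$. They agree with Wu's fields on an open set, since near Schwarzschild-AdS the map from his parameters to $(x,z)$ is invertible. The field equations, the smoothness conditions at the axes and (3.7) therefore hold throughout.

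All $\lambda_\alpha$ and $q_i$ are then positive, and

$$
\Delta=y\,\big[y^2+y\operatorname{tr}(\Lambda+\mathbf q)+\tau^2\big].
$$

Whenever (3.13) gives $\tau^2>0$, the surface $y=0$ is thus the outer horizon of a black hole.

Thermal AdS corresponds to the endpoint $z=1$, where $\Gamma=0$. The dominant phase is therefore found by minimizing $\Gamma$ over $z\ge1$.

The function (3.6) does not distinguish angular velocities from R-charge potentials. Hence *$\xi_1\xi_2F$ and $\xi_1\xi_2S$ are $W(D_5)$ invariant at every temperature.* For example, the neutral Kerr-AdS black hole and the static black hole with $(\mu_1,\mu_2,\mu_3)=(\Omega_1,\Omega_2,0)$ have the same free energy up to the factor $\xi_1\xi_2$.

### 3.3 Hidden $E_7$ symmetry

Introduce the seven masses

$$
(\nu_0,\nu_1,\dots,\nu_5)=(-1,x_1,\dots,x_5),\qquad\eta=2\pi iT .
$$

All formulae below are homogeneous, so $\nu_0$ is minus the inverse AdS radius and may be varied freely. In this subsection $\varepsilon_k$ denotes the elementary symmetric polynomials of the $\nu_j$. Then $c=\frac12(\sum\nu_j^2-\eta^2)$ and $\varepsilon_6=-p$. Consider the elliptic curve

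$$
Y^2=\Phi(w)=\frac1w\Big[\prod_{j=0}^5(w-\nu_j^2)-V(w)^2\Big],\qquad V(w)=w^3-cw^2+uw+\varepsilon_6 .
\tag{3.14}
$$

The function $\Phi$ is a quartic polynomial. We identify the modulus with the free energy through

$$
u=c+p-1-2\xi_1\xi_2F/N^2 .
\tag{3.15}
$$

Then $\Gamma(w)-2\xi_1\xi_2F/N^2=(R+V)/w$, while $\Phi=(R-V)(R+V)/w$. By section 3.2, $\Phi$ has a double root at $w=z$. Each black hole is thus a singular member of the family (3.14).

Let $\mathcal I$ and $\mathcal J$ be the quadratic and cubic invariants of $\Phi$. One has $\mathcal I=-6u^3+O(u^2)$ and $\mathcal J=O(u^4)$. The equation of state is therefore

$$
\mathcal J^2-4\mathcal I^3=864\,u^9+\dots=0 .
\tag{3.16}
$$

We will show that *$\mathcal I$ and $\mathcal J$, and hence (3.16), have $W(E_7)$-invariant coefficients as polynomials in*

$$
U=u+\frac1{12}\sum_j\nu_j^4+\frac{\eta^2}8\sum_j\nu_j^2+\frac{\eta^4}{96}.
\tag{3.17}
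$$

The roots of $E_7$ are $\pm\nu_j\pm\nu_k$, $\pm\eta$ and $\frac12(\sum\epsilon_j\nu_j\pm\eta)$ with $\prod\epsilon_j=1$. The Weyl group is generated by $W(D_6)$, by $\eta\to-\eta$, and by the reflection

$$
\nu_j'=\nu_j-\delta,\qquad\eta'=\eta-2\delta,\qquad\delta=(\varepsilon_1+\eta)/4 .
\tag{3.18}
$$

Only the invariance under (3.18) is not manifest.

Write $E(\vartheta)=\prod_j(\vartheta-\nu_j)=E_e(\vartheta^2)+\vartheta E_o(\vartheta^2)$, and put

$$
\ell(w)=\frac{V-E_e}{w}=u-\varepsilon_4-\tfrac12(\varepsilon_1^2-\eta^2)\,w .
$$

Consider the plane cubic

$$
\mathcal C(\vartheta,w)=\ell(w)(\vartheta^2-w)-2E_e(w)-2\vartheta E_o(w).
\tag{3.19}
$$

Its discriminant with respect to $\vartheta$ is $-4\Phi$, because $\prod(w-\nu_j^2)=E_e^2-wE_o^2$. We use the following classical fact [13]. If a ternary cubic is quadratic in one variable, its two invariants equal, up to fixed constants, those of the binary quartic obtained as its discriminant in that variable. It therefore suffices to study $\mathcal C$.

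The cubic is determined by three pieces of data:

- its restriction to the parabola $w=\vartheta^2$, which is $-2E(\vartheta)$;
- its part of degree three, which is $-2w(w-\kappa_+\vartheta)(w-\kappa_-\vartheta)$ with $\kappa_\pm=(\varepsilon_1\pm\eta)/2$;
- the coefficient of $\vartheta^2$, which is $u-\varepsilon_4$.

Now substitute $\vartheta=\vartheta'+\delta$ and $w=w'+2\delta\vartheta'+\delta^2$. This map has unit determinant and preserves $\vartheta^2-w$. It shifts each $\nu_j$ by $-\delta$. Since $2\delta=\kappa_+$, it sends the three slopes $(0,\kappa_+,\kappa_-)$ to $(-\kappa_+,0,-\eta)$. The two nonzero slopes are $(\varepsilon_1'\pm\eta')/2$, so the new cubic is again of the form (3.19), with the masses (3.18).

The coefficient of $\vartheta'^2$ gives

$$
u'+\varepsilon_4'=u+\varepsilon_4-2\kappa_+\kappa_-\delta^2-2\varepsilon_3\delta+4\varepsilon_2\delta^2-4\varepsilon_1\delta^3+6\delta^4 .
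$$

Here $\varepsilon_4'=\varepsilon_4-3\varepsilon_3\delta+6\varepsilon_2\delta^2-10\varepsilon_1\delta^3+15\delta^4$ and $\kappa_+\kappa_-=2\delta(\varepsilon_1-2\delta)$. Thus

$$
u'=u+\varepsilon_3\delta-2\varepsilon_2\delta^2+2\varepsilon_1\delta^3-\delta^4 .
$$

Inserting this and $\eta=4\delta-\varepsilon_1$ in (3.17), and using Newton's identities, we find $U'=U$. The invariants of the cubic are unchanged by the substitution, and this completes the proof.

The Weierstrass form $Y^2=X^3-27\mathcal IX-27\mathcal J$ has the shape of the Seiberg-Witten curve of the rank-one $E_7$ theory [14]. The pencil (3.19) is of the type that underlies the additive $E_7$ Painlevé equation [15].

The Weyl group permutes the hyperplanes on which its roots vanish. These include the extremal locus $T=0$, the superradiant threshold $\Omega_\alpha=1$, the threshold $\mu_i=1$ and the supersymmetric loci. On the hyperplane $\varepsilon_1=\pm\eta$, the choice $u=\varepsilon_4$ gives $\ell=0$ and $\Phi=-E_o^2$, so it solves (3.16). It has $2\xi_1\xi_2F/N^2=-E_e(1)=-\prod_j(1-x_j)$. After reversing both $\Omega_\alpha$ this reads

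$$
F=-\frac{N^2}2\,\frac{(1-\mu_1)(1-\mu_2)(1-\mu_3)}{(1-\Omega_1)(1-\Omega_2)},\qquad 1+\Omega_1+\Omega_2-\sum_i\mu_i=\pm2\pi iT ,
$$

which is the supersymmetric free energy of [10].

### 3.4 Phase structure

We now compare the two transitions. Write $\Gamma=\frac12(z-1)\big(h(z)-\tau^2\big)$, with

$$
h(z)=2z+1-\sum_jx_j^2+\frac{2p}z+\frac2z\sqrt{\frac{\prod_j(z-x_j^2)}{z-1}} .
\tag{3.20}
$$

A black hole dominates exactly when $\tau^2>\inf_{z>1}h$. When this infimum is positive it defines the Hawking-Page temperature $T_{HP}$. When it is negative, $x$ lies in the gap of the gravity theory.

Appendix C proves that *if $\mathcal Z\le1$, then $h(z)\ge 72\tau^2/7\pi^2$ for all $z>1$.* On the whole region (2.3) we therefore have

$$
T_{HP}(x)\ \ge\ \frac1\pi\sqrt{\frac{72}7}\;T_H(x)\ >\ T_H(x).
\tag{3.21}
$$

The ordering seen numerically in [5] thus holds for all five potentials. In particular, the gap of gravity is contained in that of the gauge theory.

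A gap opens near the face $x_1=1$ wherever

$$
\lim_{z\to1}h\big|_{x_1=1}=2-\sum_{j\ge2}x_j^2+2\prod_{j\ge2}x_j+2\prod_{j\ge2}\sqrt{1-x_j^2}
$$

is negative. For $x=(\mu,\mu,\mu,\Omega_1,\Omega_2)$ with $\mu\to1$, this equals $-(\Omega_1-\Omega_2)^2$. The gap predicted in [5] therefore exists.

For $x=(\mu,\mu,0,\Omega,\Omega)$ the limit is $1-2\Omega^2$, which is also a lower bound for $h$. On this slice gravity has a gap exactly for $\Omega>1/\sqrt2$, whereas the free theory has one for $\Omega>1/2$. The inclusion of the gaps is thus strict.

Inside the gap of gravity, the minimum of $\Gamma$ stays in a compact subset of $z>1$ as $T\to0$. By (3.7) the entropy then vanishes linearly in $T$. Such degenerate black holes have been proposed as duals of Fermi surfaces [16]. This fits the fermionic origin of the gap at zero coupling.

The two transition surfaces also belong to one family. Evaluate $\mathsf s_j,\mathsf c_j$ at $\gamma X_j$ instead of $X_j$, and put $\mathsf S=\prod_{j\ge1}\mathsf s_j/\mathsf s_0$ and $\mathsf C=\prod_{j\ge1}\mathsf c_j/\mathsf c_0$. Define

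$$
V_\gamma=(w-\mathsf s_0^2)\big[w^2\cos\pi\gamma+(\cos\pi\gamma+\mathsf S-\mathsf C)\,w+\mathsf S\big],\qquad
\Phi_\gamma=\frac{\prod_{j=0}^5(w-\mathsf s_j^2)-V_\gamma^2}{w(w+1)} .
$$

This is again a quartic polynomial. As $\gamma\to0$ with $w/(\gamma X_0)^2$ fixed, it becomes proportional to (3.14) with $F=0$, which degenerates at the Hawking-Page transition. At $\gamma=1$ its $w^4$ coefficient vanishes and its $w^3$ coefficient is the function $\mathcal F$ of (2.2). It therefore has a double root at infinity exactly at $T=T_H$.

### 3.5 Ratio of free energies

Finally we consider $f=F_{\rm gravity}/F_{\rm gauge}$ at high temperature, with $x$ fixed in the region (2.3). Let $|x|^2=\sum x_j^2$, and similarly for $\mu$ and $\Omega$. For large $z$ we have $\Gamma=2z^2-(1+|x|^2+\tau^2/2)z+\tau^2/2+O(1)$. Hence

$$
F_{\rm gravity}=-\frac{N^2\pi^4T^4}{4\xi_1\xi_2}\Big[1+\frac{|x|^2-3}{\pi^2T^2}+O(T^{-4})\Big].
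$$

In the free theory $\ln Z_{\rm gauge}=N^2\sum_nz_n/n+O(N^2\ln T)$, where $z_n=z_B(n\beta)+(-1)^{n+1}z_F(n\beta)$. Indeed, dropping the singlet constraint gives an upper bound. Confining the eigenvalues to an arc of length $T^{-3/2}$ gives a lower bound of the same form.

For odd $n$ and $n\beta\le1$, Eq. (2.2) gives

$$
z_n=\frac{32}{n^3\beta^3\xi_1\xi_2}\Big[1+n^2\beta^2\Big(\frac{|x|^2-1}8-\frac{|\Omega|^2}{12}\Big)\Big]+O(1).
$$

For even $n$ the last two terms of $\mathcal F$ change sign, and $z_n=O(1)$. For $n\beta>1$ the $z_n$ decay exponentially. Summing, we obtain

$$
f=\frac34\Big[1-\frac{3+|\mu|^2-|\Omega|^2}{2\pi^2T^2}+O\Big(\frac{\ln T}{T^3}\Big)\Big].
\tag{3.22}
$$

Since $|\Omega|^2<2$, the ratio approaches $3/4$ from below for all these potentials. The neutral case was studied to this order in [17].

## 4 Discussion

We have shown that the equation of state of the general charged Kerr-AdS black hole is the discriminant of an elliptic curve with $W(E_7)$ symmetry. The full group acts on complex potentials and on all nine branches of (3.16). Its subgroup $W(D_5)$ preserves the physical branch and both transition surfaces. The qualitative agreement found in [5] is thereby sharpened to a common exact symmetry and a proved ordering.

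This $E_7$ mixes rotation and temperature with charge. It therefore differs from the U-duality group that governs the entropy of asymptotically flat black holes [18]. The curve (3.14) also differs in its role from the Seiberg-Witten curves that describe perturbations of black holes [19], since it determines the thermodynamics of the background itself.

Our results concern the family (3.3). We have not considered hairy or localized black holes, nor the phases proposed at the unitarity bound [20]. We have also not examined closed timelike curves outside the horizon. Discarding solutions on that ground could only raise $T_{HP}$, so (3.21) would be unaffected. We do not claim that the constant in (3.21) is optimal; at $x=0$ the actual ratio is about $1.26$.

We have no field theory explanation of the $E_7$ symmetry, and we do not interpret $\gamma$ in section 3.4 as a coupling. It would be interesting to learn whether $W(D_5)$ survives corrections in the 't Hooft coupling. The methods of [21] could test this for the Hagedorn temperature.

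## Appendix A. Identities for $k_{i\alpha}$

Put $\sigma_i=s_i^{-2}$ and $c_{i\alpha}=\sqrt{\Xi_{i\alpha}}/s_i$, so that $c_{i\alpha}^2=\sigma_i+\lambda_\alpha$. Let

$$
b_{i\alpha}=c_{i'\alpha}c_{i''\alpha},\qquad \Pi_\alpha=\prod_ic_{i\alpha},\qquad \rho(\lambda)=\prod_i(\sigma_i+\lambda).
$$

Suppressing the index $i$, we have $k_\alpha=2mL_\alpha/\rho(0)$ with

$$
L_\alpha=a_\alpha c_\alpha b_{\alpha'}b_{\alpha''}-a_{\alpha'}a_{\alpha''}c_{\alpha'}c_{\alpha''}b_\alpha .
$$

Define $[g]=\sum_ig_i/\big((\sigma_i-\sigma_{i'})(\sigma_i-\sigma_{i''})\big)$. Then

$$
\sum_i\frac{k_{i\alpha}k_{i\gamma}}{\tilde P_i}=\frac{[\sigma L_\alpha L_\gamma]}{\rho(0)},\qquad
\sum_i\frac{q_ik_{i\alpha}k_{i\gamma}}{\tilde P_i}=\frac{2m[L_\alpha L_\gamma]}{\rho(0)} .
$$

Let $g(\sigma)$ be a polynomial of degree at most two. By Lagrange interpolation, $[g]$ is its coefficient of $\sigma^2$, and $[g\,b_\alpha^2]=g(-\lambda_\alpha)$. We apply these rules to

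$$
L_\alpha L_{\alpha'}=a_\alpha a_{\alpha'}\Pi_\alpha\Pi_{\alpha'}\big(b_{\alpha''}^2+\lambda_{\alpha''}c_{\alpha''}^2\big)-a_{\alpha''}\Pi_{\alpha''}\big(\lambda_\alpha c_\alpha^2b_{\alpha'}^2+\lambda_{\alpha'}c_{\alpha'}^2b_\alpha^2\big).
$$

They give $[\sigma L_\alpha L_{\alpha'}]=0$ and

$$
[L_\alpha L_{\alpha'}]=a_\alpha a_{\alpha'}\Pi_\alpha\Pi_{\alpha'}-a_{\alpha''}\Pi_{\alpha''}(\lambda_\alpha-\lambda_{\alpha'})^2 .
$$

The first result is the off-diagonal part of (3.2). The second turns $J_\alpha$ in (3.5) into Eqs. (20) and (21) of [7].

For the diagonal part, we have

$$
L_\alpha^2=\lambda_\alpha c_\alpha^2b_{\alpha'}^2b_{\alpha''}^2+\lambda_{\alpha'}\lambda_{\alpha''}c_{\alpha'}^2c_{\alpha''}^2b_\alpha^2+(\text{a term independent of } i).
$$

In the first term we use $(\lambda_{\alpha''}-\lambda_{\alpha'})b_{\alpha'}^2b_{\alpha''}^2=\rho(\lambda_{\alpha''})b_{\alpha'}^2-\rho(\lambda_{\alpha'})b_{\alpha''}^2$. In the second we subtract $\prod_i(\sigma-\sigma_i)$ from the cubic $\sigma c_{\alpha'}^2c_{\alpha''}^2$. This gives

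$$
[\sigma L_\alpha^2]=P_\alpha\Big(\sum_\gamma\frac{\rho(\lambda_\gamma)\lambda_{\gamma'}\lambda_{\gamma''}}{P_\gamma}-\lambda_0\lambda_1\lambda_2\Big)=P_\alpha\,\rho(0).
$$

The last step is the interpolation of the quadratic $\rho-P$ at $\lambda=0$.

Orthogonality implies $\det k=\pm\mathcal V(\lambda)\mathcal V(q)$, and by analyticity the sign is constant. To find it, expand (3.1) for small $s_i$ in the columns $(s_i,s_i^3,s_{i'}s_{i''})$ and $(a_\alpha,a_\alpha^3,a_{\alpha'}a_{\alpha''})$. These have determinants $\mathcal V(s^2)$ and $\mathcal V(\lambda)$. The matrix of coefficients tends to a triangular matrix with diagonal $2m\,(1,1,-1)$, so the sign is negative.

## Appendix B. Conserved charges

From (3.4), (3.8) and (3.9), the eigenvectors are

$$
e_\alpha=-\Omega_\alpha\omega+\frac{\lambda_\alpha\Omega_\alpha}{\sqrt z}f_1+\frac{\sqrt zB}{\Omega_\alpha}f_2,\qquad
k_i=\mu_i\omega+\frac{q_i\mu_i}{\sqrt z}f_1+\frac{\sqrt z\tilde B}{\mu_i}f_2 .
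\tag{B.1}
$$

Using $\lambda_\alpha\Omega_\alpha^2=z(\lambda_\alpha-C)$ and its analogue, we find that the two matrices of components have determinants $-zB\,\mathcal V(\lambda)/\prod\Omega_\alpha$ and $z\tilde B\,\mathcal V(q)/\prod\mu_i$. Since $k_{i\alpha}=\langle k_i,e_\alpha\rangle$ and $\langle\omega,\omega\rangle=-1$, we get

$$
\det k=z^2B\tilde B\,\mathcal V(\lambda)\mathcal V(q)/p .
$$

Comparison with (3.2) gives $z^2B\tilde B=-p$. Therefore

$$
k_{i\alpha}=\mu_i\Omega_\alpha\Big[1+\frac{R}{z(z-\mu_i^2)(z-\Omega_\alpha^2)}-\frac p{z\mu_i^2\Omega_\alpha^2}\Big].
\tag{B.2}
$$

By (3.6), $(z-1)k_{i0}=-\partial\Gamma/\partial\mu_i$. With (3.5) and (3.11), this is the required formula for $Q_i$.

For the angular momentum, (3.8) and (B.1) give

$$
\frac{\langle e_0,\mathbf q\,e_1\rangle}{\lambda_0-\lambda_1}=\frac{\Omega_1}{\xi_1}\Big[d_0+d_1+\tilde AC-\frac p{z^2}\Big(d_0+\frac{d_1}{\Omega_1^2}\Big)+\frac{\Omega_2^2C\tilde C}{d_2}\Big].
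$$

The required formula for $J_1$ says that $d_0$ times this square bracket equals

$$
\xi_1\Big(d_0+\frac{zC\tilde C}{d_1}-\frac{p\,d_0}{z\Omega_1^2}\Big)-2\Gamma .
$$

By (3.13),

$$
-2\Gamma=2d_0^2+d_0(A\tilde C+\tilde AC)-\frac{2p\,d_0^2}{z^2}-2zC\tilde C .
$$

The terms containing neither $p$ nor a matrix entry agree because $d_1=d_0+\xi_1$. The terms in $p$ agree because $d_1/\Omega_1^2=z\xi_1/\Omega_1^2+d_0$. The terms in $\tilde AC$ cancel. What remains is

$$
\frac{d_0\Omega_2^2}{d_2}=\frac{z\xi_1}{d_1}+\frac{d_0A}C-2z ,
$$

which follows from $A/C=z\sum_\alpha d_\alpha^{-1}-1$. The proof for $J_2$ is the same.

## Appendix C. Proof of the inequality (3.21)

Assume $\mathcal Z\le1$, so that (2.3) holds. By the $W(D_5)$ symmetry we may take $x_1\ge x_2\ge x_3\ge x_4\ge|x_5|$. For $i=1,2,3$ let $u_i=\sqrt{1-x_i^2}$, and put

$$
\sigma=u_1+u_2+u_3,\qquad \sigma_2=u_1u_2+u_1u_3+u_2u_3,\qquad g=3-|x|^2+2p .
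$$

We first bound $h$ from below in terms of $\sigma$, and then bound $\sigma$ using the gauge theory.

Let $Y=\sqrt{z-1}$. We have $1-p/z\ge u_3^2$ and $\sqrt{(z-x_4^2)(z-x_5^2)}\ge zu_3^2$. Moreover,

$$
\prod_{i\le3}\sqrt{z-x_i^2}=\Big|\prod_{i\le3}(u_i+\sqrt{-1}\,Y)\Big|\ge Y(\sigma_2-Y^2).
$$

Hence

$$
h-g=2Y^2\Big(1-\frac pz\Big)+\frac2{zY}\prod_{j=1}^5\sqrt{z-x_j^2}\ \ge\ 2u_3^2\sigma_2 .
\tag{C.1}
$$

To bound $g$, write $r=x_3$, $x_4=a+b$, $x_5=a-b$, $M=x_1x_2x_3$ and $d=\sum_{i\le3}(1-x_i)$. Then $a,b\ge0$ and $a+b\le r$, and (2.3) gives $2b<d\le3(1-r)$. We have

$$
g=\sum u_i^2-2a^2(1-M)-2b^2(1+M).
$$

The bounds $\sum u_i^2\ge(1+r)d$, $1-M\le d$, $M\le r$ and $2b^2\le bd$ give

$$
g-\tfrac58u_3^2\sum u_i^2\ \ge\ \frac d8\Big[(3+5r^2)(1+r)-16(r-b)^2-8b(1+r)\Big].
$$

The bracket is concave in $b$, so it suffices to check the ends of the range $0\le b\le\min\big(r,\frac32(1-r)\big)$.

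- At $b=0$ it equals $(1-r)(3+6r-5r^2)$.
- At $b=r$, the upper end for $r\le3/5$, it equals $(1-r^2)(3-5r)$.
- At $b=\frac32(1-r)$, the upper end for $r\ge3/5$, it equals $(1-r)(5r-3)(15-r)$.

All three are nonnegative. Combining this with (C.1) and $\sum u_i^2\le u_3\sigma$, we obtain $h\ge u_3^2\,\sigma\,(\sigma-\frac38u_3)$. The right side increases with $u_3$ on $\sigma/3\le u_3\le\sigma$, so

$$
h\ge\tfrac7{72}\,\sigma^4 .
\tag{C.2}
$$

We turn to the gauge theory. As a sum of exponentials, $\mathcal Z$ is convex in $(x_4,x_5)$, and it is even under their simultaneous reversal. Hence $\mathcal Z\le1$ still holds at $x_4=x_5=0$. Define $\varphi_i\in(0,\pi/2)$ by $\cos\varphi_i=\mathsf c_i/\mathsf c_0$. At $x_4=x_5=0$ we then have

$$
\mathcal F=-\mathsf c_0^2\big[\cos\varphi_3+\cos(\varphi_1+\varphi_2)\big]\big[\cos\varphi_3+\cos(\varphi_1-\varphi_2)\big].
$$

The last factor is positive, so $\mathcal F\ge0$ implies $\varphi_1+\varphi_2+\varphi_3\ge\pi$.

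We need the elementary bound $1/\sinh s\ge1/s-1/4$, which is equivalent to $(4-s)\sinh s\le4s$. It is trivial for $s\ge4$. For $s\le3/2$ it follows from $\sinh s/s\le e^{s^2/6}\le e^{s/4}\le(1-s/4)^{-1}$. For $3/2\le s<4$, the function $(4-s)e^s/2s$ has logarithmic derivative $-(s-2)^2/\big(s(4-s)\big)$ and starts below $4$.

Now let $s_\pm=(X_0\pm X_i)/2$. The Cauchy-Schwarz inequality and this bound give

$$
\cot^2\frac{\varphi_i}2=\coth s_+\coth s_-\ \ge\ \frac1{\sinh s_+}+\frac1{\sinh s_-}\ \ge\ \frac1{s_+}+\frac1{s_-}-\frac12=\frac4{X_0u_i^2}-\frac12 .
$$

Thus $\sqrt{X_0}\,u_i\ge\psi(\varphi_i)$, where $\psi(\varphi)=2\big(\cot^2\frac\varphi2+\frac12\big)^{-1/2}$. Its derivative

$$
\psi'(\varphi)=2\sqrt2\,\cos\tfrac\varphi2\,\big(1+\cos^2\tfrac\varphi2\big)^{-3/2}
$$

is positive and increasing on $(0,\pi/2)$. Jensen's inequality then yields $X_0\sigma^2\ge9\,\psi(\pi/3)^2=72/7$. Inserting this in (C.2), with $X_0=\pi/\tau$, we arrive at $h\ge72\tau^2/7\pi^2$.
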